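\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Kum}{\operatorname{Kum}}
\newcommand{\gl}{\operatorname{gl}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\half}{\tfrac12}
\begin{document}
\title[Isogenies of K3 surfaces over the ground field]{Isogenies of K3 surfaces of rank at least 17 over the ground field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We realize isogenies between K3 surfaces of Picard rank at least 17 by dominant rational maps over the ground field. Suppose that the Galois group acts trivially on the Picard groups, and through a $2$-group on the $2$-torsion of the Brauer groups. Then every Galois-equivariant Hodge similitude of the transcendental lattices over $\Z[1/2]$ comes from a tower of double covers defined over the ground field. None of the three hypotheses can be dropped. We deduce criteria for Kummer sandwiches over the ground field and an isogeny theorem over finitely generated fields. This generalizes a theorem of Braeger, Clingher, Malmendier and Spatig on three families of rank 18.
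\end{abstract}
\maketitle

Van Geemen and Top \cite{vGT} explained an identity of zeta functions, found by Ahlgren, Ono and Penniston \cite{AOP}, by a correspondence between two pencils of K3 surfaces of Picard rank 19. Braeger, Clingher, Malmendier and Spatig \cite{BCMS} did the same for three two-parameter families of rank 18: a twisted Legendre pencil, Kummer surfaces of products of elliptic curves, and Kummer surfaces of bielliptic curves of genus two. They write down rational maps over an extension of $\Q$ and add up the conjugates of the graphs. The resulting correspondences over $\Q$ identify the three transcendental Galois representations.

The existence of correspondences no longer depends on special families. Buskin \cite{Bu} proved that rational Hodge isometries of K3 surfaces are algebraic, and the Hodge conjecture for all products of K3 surfaces is the subject of the recent preprint \cite{OAI}, which we do not use. Such results do not produce rational maps. In this article we construct rational maps, defined over the ground field and going in both directions, for arbitrary K3 surfaces of rank at least 17 under suitable Galois hypotheses.

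We fix some notation. Let $k\subset\C$ be a field and $G=\operatorname{Gal}(\bar k/k)$. For a K3 surface $X$ over $k$ let $H_X=H^2(X_\C,\Z(1))$, with N\'eron--Severi lattice $\NS_X$ and transcendental lattice $T_X$. The \emph{rank} of $X$ is that of $\NS_X$. The group $G$ acts on $\NS_X$ and on each $T_X\otimes\Z_\ell$, and $\Br(X_{\bar k})[n]$ is dual to $T_X/nT_X$. We call $X$ \emph{split} if $G$ acts trivially on $\NS_X$; this is the setting of the introduction of \cite{BCMS}.

An \emph{isogeny} from $X$ to $Y$ is an isomorphism of Hodge structures $\phi\colon T_X\otimes\Q\to T_Y\otimes\Q$ which multiplies the intersection form by a constant, the \emph{multiplier}, and commutes with $G$ for every $\ell$. A dominant rational map $f\colon X\dashrightarrow Y$ over $k$ gives an isogeny $f_*$ with multiplier $\deg f$. We say that $f$ \emph{realizes} $\phi$ if $f_*\in\Q^\times\phi$. A \emph{tower} is a composition of isomorphisms and rational maps of degree two between K3 surfaces, all surfaces and maps being defined over $k$. For a tower, $f_*$ maps $T_X[\half]$ onto $T_Y[\half]$. Our main result is the converse.

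\begin{theorem}\label{main}
Let $X,Y$ be split K3 surfaces over $k$ of rank at least $17$, and assume that $G$ acts on $\Br(X_{\bar k})[2]$ through a $2$-group. Let $\phi$ be an isogeny from $X$ to $Y$ whose multiplier lies in $2^\Z$.
\begin{enumerate}
\item If $\phi(T_X[\half])=T_Y[\half]$, then $\phi$ and $\phi^{-1}$ are realized by towers.
\item If $\phi(T_X[\half])\subset T_Y[\half]$, then $\phi$ is realized by a dominant rational map over $k$.
\end{enumerate}
Statement (1) is false in rank $16$, false without the hypothesis on the Brauer group, and false if $Y$ is not split.
\end{theorem}

The hypothesis on the Brauer group always holds after an extension of odd degree. Next, call a K3 surface over $k$ a \emph{twisted Kummer surface} if it becomes a Kummer surface over $\bar k$. This includes the quadratic twists of \cite{BCMS}. Let $U$ be the hyperbolic plane.

\begin{theorem}\label{kummer}
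Let $X$ be a split K3 surface over $k$.
\begin{enumerate}
\item $X$ dominates a twisted Kummer surface over $k$ if and only if $T_X\otimes\Q$ embeds into $U^3\otimes\Q$.
\item Assume that $X$ has rank at least $18$, or that $G$ acts on $\Br(X_{\bar k})[2]$ through a $2$-group. There are a twisted Kummer surface $K$ and towers $K\dashrightarrow X\dashrightarrow K$ if and only if $T_X[\half]$ embeds primitively into $U^3[\half]$.
\item Let $Y$ be a K3 surface dominated over $k$ by a split twisted Kummer surface. Then every isogeny from $X$ to $Y$ is realized by a dominant rational map over $k$.
\end{enumerate}
The hypothesis of (3) holds if $Y$ is split, $G$ acts trivially on $\Br(Y_{\bar k})[4]$, and $T_Y[\half]$ embeds primitively into $U^3[\half]$. The last condition is automatic in rank at least $19$.
\end{theorem}

\begin{corollary}\label{faltings}
Let $k$ be finitely generated, let $X,Y$ be as in Theorem~\ref{kummer}(3), and let $\ell$ be a prime. Assume that $T_Y\otimes\Q$ does not have complex multiplication by a quartic field. Then $X$ dominates $Y$ over $k$ if and only if $T_X\otimes\Q_\ell\cong T_Y\otimes\Q_\ell$ as representations of $G$.
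\end{corollary}

The surfaces of \cite{BCMS} are special cases; see Section~\ref{legendre}. Whether Hodge similitudes come from rational maps is a question of Shafarevich \cite[Problem 1.1]{Ma2}. Over $\C$, Nikulin \cite{Ni2} constructed towers of double covers in rank at least 17. Ma \cite{Ma1,Ma2} added the maps to Jacobian fibrations, answered the question when the target is dominated by a Kummer surface, and extended the sandwich theorems of Inose \cite{In} and Shioda \cite{Sh} to all Shioda--Inose structures. We use their constructions and claim no novelty for algebraically closed $k$. Explicit sandwiches for particular families are in \cite{BMS,Sch,Sh}, and Logan \cite{Lo} discusses such maps over $\Q$. What is new here is the control of the field of definition in general. The difficulty is that the intermediate surfaces of a tower are usually not split, so that two consecutive double covers may require different $k$-forms of the surface between them.

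Our method has two limits. It relies on the Torelli theorem and gives no equations. It also does not settle Shafarevich's question at odd primes: even over $\C$, we do not know whether a K3 surface with $T_X\cong U(p)^2$, for a large prime $p$, is always dominated by a Kummer surface.

Section~\ref{prelim} collects facts on lattices, involutions and Jacobian fibrations. Section~\ref{graph} encodes double covers as edges of a graph of lattices and shows that suitable paths lift to towers over $k$. Section~\ref{paths} constructs the paths. Section~\ref{final} contains the proofs of the theorems, the application to Legendre pencils, and the counterexamples.

\section{K3 surfaces admitting a Nikulin involution}\label{prelim}

\subsection{Lattices}
For an even lattice $L$ we write $q(x)=(x,x)/2$ and $D(L)=L^*/L$. The \emph{length} of $L$ is the minimal number of generators of $D(L)$. Root lattices are negative definite, and $\Lambda=U^3\oplus E_8^2$. Recall that $\Lambda\otimes\Z_p\cong U^{11}\otimes\Z_p$ for all $p$, and that an even lattice of rank $n$ embeds primitively into $U^n$. All maximal even lattices in a quadratic space over $\Q_p$ are isometric \cite[91:2]{OM}.

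\begin{lemma}\label{embed}
Let $S$ be an even lattice.
\begin{enumerate}
\item Let $\Lambda'$ be indefinite, even and unimodular. If $S$ embeds into $\Lambda'\otimes\mathbb R$, and $S\otimes\Z_p$ embeds primitively into $\Lambda'\otimes\Z_p$ for all $p$, then $S$ embeds primitively into $\Lambda'$.
\item If $S$ has signature $(2,s)$ with $s<19$ and length at most $20-\rk S$, then any two primitive embeddings $S\to\Lambda$ differ by an isometry of $\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), embed $S$ into $\Lambda'\otimes\Q$ by Hasse--Minkowski. By Witt's theorem we can move $\Lambda'$ by local isometries at finitely many primes so that it contains $S$ primitively. The new lattice is even and unimodular of the same signature, hence isometric to $\Lambda'$. Part (2) is \cite[Theorem 1.14.4]{Ni1}.
\end{proof}

If $T,S$ are orthogonal primitive sublattices of an even unimodular lattice $H$, their \emph{glue} is
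\[
\gl(T,S)=\{t\in T^*:\ t+s\in H\text{ for some }s\in S^*\}/T=\big((T\otimes\Q)\cap(S^\perp)^*\big)/T .
\]
It comes with the injection $\iota\colon\gl(T,S)\to D(S)$, $t\mapsto s$.

For a quadratic space $W$ over $\F_2$, let $\rad W$ be the radical of the polar form and let $R(W)$ be the subspace of singular vectors in $\rad W$. Put $\bar U=U/2U$. We call $W$ \emph{small} if it has an injective isometry into $\bar U^3$.

\begin{lemma}\label{small}
A space of dimension at most $3$ is small. A space of dimension $3+s$ is small if and only if it contains $\bar U^s$.
\end{lemma}
\begin{proof}
A space of dimension $n$ embeds into $\bar U^n$. Applied to $W$, or to the orthogonal complement of $\bar U^s$ in $W$, this gives sufficiency. Necessity follows by induction on the codimension, since every hyperplane of $\bar U^n$ contains $\bar U^{n-1}$.
\end{proof}

\subsection{Involutions over the ground field}
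A rational map $X\dashrightarrow Z$ of degree two between K3 surfaces is the quotient by a Nikulin involution. We recall its effect on cohomology \cite{Mo,Ni2,vGS}. The anti-invariant lattice is $E\cong E_8(2)$, and $E^\perp\cong U^3\oplus E_8(2)$. The eight exceptional curves $N_i\subset Z$ and the class $\hat N=\half\sum N_i$ span a primitive sublattice $N$. Push-forward identifies $N^\perp$ with $(E^\perp)^*(2)$. Consequently,
\begin{equation}\label{quot}
\gl(T_X,E)=L'/T_X\quad\Longrightarrow\quad T_Z=L'(2),\quad \gl(T_Z,N)=\half T_X/L'.
\end{equation}
The group $D(N)$ consists of the subsets $S\subset\{1,\dots,8\}$ of even size modulo complementation, with $S$ standing for $\half\sum_{i\in S}N_i$. The form $2q\bmod 2$ is $|S|/2$, so $D(N)\cong\bar U^3$. Its nonsingular vectors correspond bijectively to the subsets of size two, and the symmetric group acts faithfully on it.

\begin{lemma}\label{torelli}
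Let $X,Y$ be split of rank at least $17$. An isogeny which restricts to an isometry $T_X\to T_Y$ is realized by an isomorphism over $k$.
\end{lemma}
\begin{proof}
By Lemma~\ref{embed}(2) it extends to a Hodge isometry $H_X\to H_Y$. After a change of sign and reflections in roots, this preserves the ample cones. It commutes with $G$ because both surfaces are split. The Torelli theorem gives an isomorphism over $\bar k$. It equals its conjugates, since automorphisms act faithfully on cohomology.
\end{proof}

\begin{lemma}\label{inv}
Let $X$ be any K3 surface over $k$. Let $E\cong E_8(2)$ be a primitive sublattice of $\NS_X$ with $(\gamma-1)\NS_X\subset E$ for all $\gamma\in G$. Then there is a map $X\dashrightarrow Z$ of degree two over $k$ satisfying \eqref{quot}, such that $G$ acts trivially on $\NS_Z\cap N^\perp$ and
\begin{equation}\label{action}
(\gamma-1)D(N)\subset\iota\big((\gamma-1)D(T_Z)\big)\qquad(\gamma\in G).
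\end{equation}
If $G$ acts trivially on $D(T_Z)$, then $Z$ is split.
\end{lemma}
\begin{proof}
The lattice $E$ is $G$-stable, and $G$ fixes $\NS_X\cap E^\perp$ pointwise. As $E$ has no roots, we can choose $h\in\NS_X\cap E^\perp$ in the positive cone and orthogonal to no root. There is a unique element $w$ of the Weyl group such that $wh$ is ample. By uniqueness $w$ commutes with $G$, so we may replace $E$ by $wE$; this does not change the glue. Since $D(E)$ is killed by $2$, the map which is $-1$ on $E$ and $1$ on $E^\perp$ is an isometry of $H_X$. It fixes $T_X$ and an ample class, and it commutes with $G$. As in Lemma~\ref{torelli}, it comes from a Nikulin involution over $k$. Let $Z$ be the resolved quotient. Push-forward shows that $G$ acts trivially on $\NS_Z\cap N^\perp$.

Let $x\in H_Z\otimes\hat\Z$ have projections $t$ and $n$ to the duals of $T_Z$ and $N$. Then $(\gamma-1)x=(\gamma-1)t+(\gamma-1)n$, so $\iota$ sends $(\gamma-1)t$ to $(\gamma-1)n$. Every class of $D(N)$ occurs as some $n$, which proves \eqref{action}. If $G$ is trivial on $D(T_Z)$, it is therefore trivial on $D(N)$ and fixes each $N_i$.
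\end{proof}

\subsection{Jacobian fibrations}
The next lemma is an arithmetic form of \cite[Section 4]{Ma1} and \cite[Proposition 3.1]{Ma2}.

\begin{lemma}\label{jac}
Let $X$ be split of rank at least $17$ and let $M\supset T_X$ be an even overlattice. There are a split K3 surface $J$ and a dominant map $f\colon X\dashrightarrow J$ over $k$ such that a multiple of $f_*$ is an isometry $M\to T_J$.
\end{lemma}
\begin{proof}
We may assume that the index is prime. We first recall Ma's construction over $\C$. The K3 surface $J$ with transcendental lattice $M$ has an elliptic fibration with a section. The character $M\to M/T_X$ defines a torsor under it. The total space of this torsor has transcendental lattice $T_X$, hence is $X_\C$, and the inclusion $T_X\subset M$ is induced by the twisted Poincar\'e sheaf on the fibre product. For a multisection $S$ of degree $d$ put $f(x)=dx-S$, taken fibrewise. The graph of $f$ is a divisor on the fibre product. Its class is $\pm d$ times the Poincar\'e class, up to vertical divisors and pull-backs from the factors, and these act trivially on $T_X$. So $f_*$ is $\pm d$ times the inclusion.

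Since $X$ is split, its fibration is defined over $k$. So are the Jacobian $J$ and, if we choose $S$ over $k$, the map $f$. The geometric Mordell--Weil group of $J$ is a subquotient of $\NS_X$, so $G$ acts trivially on it. Consider a reducible fibre of $X$. Its components are $G$-stable, and the component group of the corresponding fibre of $J$ acts simply transitively on those of multiplicity one. Thus $G$ acts trivially on this group. It therefore fixes the components of multiplicity one of the fibre of $J$, and hence all components. Sections and fibre components span $\NS_J$, so $J$ is split.
\end{proof}

\section{Lattices and double covers}\label{graph}

\subsection{Vertices and edges}
Fix a split K3 surface $X$ with $r=\rk T_X\le5$, and put $V=T_X\otimes\Q$. A \emph{vertex} is a pair $(L,2^jq)$, where $L\subset V$ is a lattice with $L[\half]=T_X[\half]$, the completion $L\otimes\Z_2$ is $G$-stable, and $2^jq$ is integral on $L$. We identify $(L,2^jq)$ with $(\half L,2^{j+2}q)$. When we discuss a particular vertex, we call its form $q$. A K3 surface $Z$ over $k$ \emph{occupies} the vertex if it is given with a $G$-equivariant Hodge isometry $T_Z\to L$.

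A vertex is \emph{split} if $G$ acts trivially on $D(L)$. A split surface occupies a split vertex, because $D(T_Z)\cong D(\NS_Z)$. The action on the odd part of $D(L)$ is always trivial. All conditions therefore concern $L\otimes\Z_2$, and we often let $L$ stand for this completion. Thus $L$ is split if $(\gamma-1)L^*\subset L$ for all $\gamma\in G$. Even overlattices of split lattices are split.

An \emph{edge} from $(L,q)$ to $(L',2q)$ is a pair of lattices such that
\begin{itemize}
\item[(E1)] $L\subset L'\subset\half L$ and $(L,L')\subset\Z$;
\item[(E2)] $(\gamma-1)L^*\subset L'$ for all $\gamma\in G$;
\item[(E3)] the spaces $(L'/L,\,2q\bmod2)$ and $(L/2L',\,q\bmod2)$ are small.
\end{itemize}
By duality (E2) is equivalent to $(\gamma-1)L'^*\subset L$, the dual being taken for $q$. Hence $(L',\half L)$ is an edge from $(L',2q)$ to $(\half L,4q)=(L,q)$, and edges can be traversed in both directions. Given (E1), condition (E2) implies that both lattices are $G$-stable, and it holds if one end is split.

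The \emph{labels} of the edge at its two ends are $L'/L$ and $\half L/L'\cong L/2L'$. Their dimensions add up to $r$. By (E2), the label at a vertex is a subgroup of the discriminant group which contains the image of every $\gamma-1$.

Let $W_-\subset W_+$ be two labels at the same vertex, of index two. We call the pair \emph{exceptional} if
\begin{equation}\label{exc}
\dim W_++\dim\rad W_+=6\qquad\text{and}\qquad W_-\cap\rad W_+=R(W_+).
\end{equation}
Two labels are \emph{compatible} if they are equal, or if one has index two in the other and the pair is not exceptional. A path of edges is \emph{admissible} if at each non-split interior vertex the two labels are compatible. The reverse of an admissible path is admissible.

\subsection{Lifting of paths}

\begin{proposition}\label{lift}
Consider an admissible path whose first vertex is occupied by a split surface $X_0$. There is a tower $X_0\dashrightarrow X_1\dashrightarrow\dots\dashrightarrow X_n$ such that $X_i$ occupies the $i$-th vertex and each push-forward acts on $V$ as a power of $2$. If the $i$-th vertex is split, so is $X_i$.
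\end{proposition}
\begin{proof}
Every map will come from Lemma~\ref{inv}, which gives the last assertion. Let $Z$ be the surface reached so far, $T=T_Z$, and $W_2$ the label of the outgoing edge. We need a primitive sublattice $E\cong E_8(2)$ of $\NS_Z$ with
\begin{equation}\label{goal}
(\gamma-1)\NS_Z\subset E\quad(\gamma\in G),\qquad \gl(T,E)=W_2 .
\end{equation}
If $Z$ is split, put $C=0$, choose an isometric embedding $W_2\to D(E_8(2))\cong\bar U^4$, and go to Step 3. Otherwise $Z$ is a quotient as in Lemma~\ref{inv}. By \eqref{quot} the incoming label is $W_1=\gl(T,N)$, and it is compatible with $W_2$. Let $W_-\subset W_+$ be the two labels. Since $W_+$ is small, Witt's theorem extends $\iota\colon W_1\to D(N)$ to $W_+$. We regard $W_+$ as a subspace of $D(N)$.

\emph{Step 1: the Galois action.} The group $G$ permutes the curves $N_i$. Let $C\subset N$ consist of the vectors whose coefficients have sum zero on every orbit. Then $(\gamma-1)\NS_Z\subset C$. Put
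\[
I=\big(N^*\cap(C\otimes\Q)\big)/C,\qquad I_0=\sum_{\gamma}(\gamma-1)D(N)\subset I .
\]
The subspace $I\subset D(N)$ is spanned by the pairs $\{i,j\}$ contained in an orbit, so $I^\perp$ consists of the even unions of orbits. By \eqref{action} and (E2) we have $I_0\subset W_-$. We claim that
\begin{equation}\label{same}
W_1\cap I=W_2\cap I .
\end{equation}
Assume $W_-\ne W_+$, and suppose first that $W_-^\perp\setminus W_+^\perp$ contains a nonsingular vector $u$. As $u\perp I_0$, it is fixed by $G$. So the subset of size two representing $u$ is a union of orbits, and $u\in I^\perp$. Then $W_+\cap I\subset W_+\cap u^\perp=W_-$, as claimed.

Otherwise $W_-^\perp\setminus W_+^\perp=u+W_+^\perp$ consists of singular vectors. Then the quadratic form agrees on $W_+^\perp$ with the linear form defined by $u$. Hence $W_+^\perp$ is isotropic for the polar form, so $W_+^\perp=\rad W_+$. Moreover $R(W_+)=\rad W_+\cap u^\perp=\rad W_+\cap W_-$. This is \eqref{exc}, which is excluded.

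\emph{Step 2: comparison of $N$ and $E_8(2)$.} The lattice $B=N\cap\hat N^\perp$ is the standard model of $E_7(2)$, and it contains $C$. Embed $B$ primitively into an abstract copy $E$ of $E_8(2)$. Every class of $D(N)$ has a representative in $N^*\cap(B\otimes\Q)\subset\half B$. This gives an isometric embedding
\[
j\colon D(N)\longrightarrow\half B/B\subset\half E/E=D(E).
\]
We have $j^{-1}(\half C/C)=I$. Indeed, if such a representative is congruent modulo $E$ to some $c\in\half C$, the difference lies in $B\subset N$, so $c\in N^*$ represents the same class. We embed $W_2$ into $D(E)$ by $j$.

\emph{Step 3: existence of an embedding.} Let $\Sigma$ be the even overlattice of $T\oplus E$ obtained by gluing along $W_2$. It has rank $r+8$ and signature $(2,r+6)$. We show that it embeds primitively into $\Lambda$. For odd $p$ we have $E\otimes\Z_p\cong U^4\otimes\Z_p$, so $\Sigma\otimes\Z_p$ embeds primitively into $U^{r+4}\otimes\Z_p$.

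At $p=2$ there is nothing to prove if $r\le3$. In general let $b=\dim W_2$. The other label of the edge is a small quotient of $T/2T$ of dimension $r-b$. By Lemma~\ref{small} and Hensel's lemma, $T\otimes\Z_2$ has an orthogonal summand $U^h$ with $h\ge r-b-3$. Choose glue vectors $g_1,\dots,g_b$ for a basis of $W_2$, orthogonal to this summand, and $e_1,\dots,e_b\in E$ with $(g_i,e_j)\equiv\delta_{ij}\bmod2$. Since $q$ is even on $E$, these vectors span $\bar U^b$ modulo $2$. Thus $\Sigma\otimes\Z_2$ is the sum of $U^{r-3}$ and a lattice of rank $14-r$, and it embeds primitively into $U^{11}\otimes\Z_2$. Now apply Lemma~\ref{embed}(1).

\emph{Step 4: uniqueness.} By \eqref{same} and Step 2, the primitive closures of $T\oplus C$ in $H_Z$ and in $\Sigma$ are the same lattice $\tilde T$. Let $c=\rk C\le7$. We show that $\tilde T$ has length at most $20-r-c$. This is clear if $c\le5$, since then $r+c\le10$.

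Let $c\in\{6,7\}$, so that $G$ has $8-c\le2$ orbits. At an odd prime, $C$ is a sum of at most two lattices $A_n(2)$. So the length of $\tilde T$ there is at most $r+2\le20-r-c$.

For the prime $2$, note that at most two isometries $g$ of $D(N)$ have $(g-1)D(N)$ in a given line $\F_2v$, since they fix $v^\perp$ pointwise. As $G$ has an orbit with at least four elements, $\dim I_0\ge2$. Also $\dim I^\perp\le7-c$. The glue vectors of $\tilde T$ belonging to $I_0$ therefore pair with $C$, modulo $2$, with rank at least $\dim I_0-\dim I^\perp\ge c-5$. All inner products on $C$ are even. So the bilinear form on $\tilde T/2\tilde T$ has rank at least $2(c-5)$, and the length at $2$ is at most $r-c+10\le20-r-c$.

By Lemma~\ref{embed}(2), the primitive embedding $\Sigma\to\Lambda\cong H_Z$ can be chosen to extend the inclusion of $\tilde T$. The image of $E$ lies in $\NS_Z$, contains $C$, and has glue $W_2$ with $T$. This is \eqref{goal}.
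\end{proof}

\section{Paths between split lattices}\label{paths}

In this section all lattices are $\Z_2$-lattices in $V\otimes\Q_2$. For split vertices we write $L\approx M$ if an admissible path joins them. This is an equivalence relation. We denote by $m(L)\in\{0,2,4\}$ the rank of the polar form on $L/2L$. We say that $G$ is \emph{pro-$2$} if its image in $\operatorname{GL}(V\otimes\Q_2)$ is a pro-$2$ group. This holds exactly when $G$ acts on $\Br(X_{\bar k})[2]$ through a $2$-group.

\subsection{Sublattices of index two}

\begin{lemma}\label{nested}
Let $L\subset M$ be even lattices for $q$, of index two. If $L$ is split and $m(L)\le2$, then $L\approx M$.
\end{lemma}
\begin{proof}
Put $F_0=(L/2M)\cap R(M/2M)$, and choose $F\subset F_0$ of dimension $\min(2,\dim F_0)$. Let $2L'$ be the preimage of $F$ in $M$. Then $2q$ is integral on $L'$, and both $(L,L')$ and $(M,L')$ satisfy (E1) and (E2). Their labels at $L$ and $M$ have dimension at most $3$. Their labels at $L'$ are
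\[
W_-=L/2L'\ \subset\ W_+=M/2L',
\]
and the polar form on $W_-$ has rank $m(L)$. It suffices to show that $W_+$ is small and that the pair is not exceptional.

Suppose $\dim F<2$. Then $F=F_0$, so $R(W_+)\cap W_-=0$. If $R(W_+)=0$, then $\dim\rad W_+\le1$. Such a space contains $\bar U$ in dimension $4$ and $\bar U^2$ in dimension $5$. If $R(W_+)\ne0$, then $W_+=R(W_+)\oplus W_-$ and $R(W_-)=0$. So $\dim W_-\le m(L)+1\le3$, and $W_-$ contains $\bar U$ in case of equality. In both cases $W_+$ is small. Condition \eqref{exc} would force $R(W_+)=0$, then $\dim W_+=5$, and then $m(L)=4$. So the pair is not exceptional.

Suppose $\dim F=2$. Then $\dim W_+\le3$, so $W_+$ is small. The pair is exceptional only if
\begin{equation}\label{typeA}
r=5,\qquad m(M)=0,\qquad L=\{x\in M: q(x)\in2\Z_2\}.
\end{equation}
We treat this case by induction on the valuation of $\det M$. A form in five variables over $\Q_2$ is isotropic, so there is a primitive $x\in M$ with $q(x)=0$. It lies in $L$. The lattices $L^+=L+\Z_2\frac x2$ and $M^+=M+\Z_2\frac x2$ are even, and $m(L^+)\le2$. The pair $M\subset M^+$ is not of type \eqref{typeA}, because $q$ takes odd values on $M$. Neither is $L\subset L^+$: if $m(L^+)=0$, then $q$ is even on all of $L^+$. Hence $L\approx L^+$ and $M\approx M^+$. Finally, $L^+\approx M^+$ by the cases already treated or by induction.
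\end{proof}

The following is an equivariant form of Kneser's neighbour construction \cite{Kn}.

\begin{lemma}\label{kneser}
Let $L$ be split, and let $y\in V\otimes\Q_2$ satisfy $(\gamma-1)y\in L$ for all $\gamma\in G$. Then $L_y=\{z\in L:(z,y)\in\Z_2\}$ is split. If moreover $2y\in L$ and $y\notin L^*$, then $L_y$ has index two, $m(L_y)=m(L)-2$, and $L_y\approx L$.
\end{lemma}
\begin{proof}
We have $L_y^*=L^*+\Z_2y$, and $\gamma-1$ maps this into $L$. The image pairs integrally with $y$, because
\[
((\gamma-1)v,y)=(v,(\gamma^{-1}-1)y)\quad(v\in L^*),\qquad((\gamma-1)y,y)=-q((\gamma-1)y).
\]
So $L_y$ is split. In the second statement $L_y/2L$ is the orthogonal complement of a vector outside the radical of an alternating form. The rank therefore drops by two, and Lemma~\ref{nested} applies.
\end{proof}

\subsection{Maximal lattices}

\begin{lemma}\label{max}
Assume that $r\le4$ or that $G$ is pro-$2$. Every split lattice $L$ is equivalent to a split maximal lattice for the same form.
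\end{lemma}
\begin{proof}
A lattice with $m=4$ which is not maximal has rank $5$ and the shape $P\oplus\Z_2w$, with $P$ unimodular and $q(w)\in4\Z_2$.

Suppose that $m(L)\le2$ and that $L$ is not maximal. By Lemma~\ref{nested} and induction on the determinant, it suffices to find an even overlattice $M$ of index two which is maximal or has $m(M)\le2$. If a first choice fails, it has the shape $P\oplus\Z_2w$. Then $w\in L$, since otherwise $m(L)=4$. So $L=(L\cap P)\oplus\Z_2w$, and $L+\Z_2\frac w2$ is a good choice.

It remains to treat $L=P\oplus\Z_2w$, with $G$ pro-$2$. Put $M=L+\Z_2\frac w2$, which is split. The space $L/2M\cong P/2P$ has $5$ or $9$ nonzero singular vectors, so $G$ fixes one of them. Represent it by $x\in P$, and put $y=x/2$. Then $(\gamma-1)y\in M$. By Lemma~\ref{kneser}, $M_y$ is split and $m(M_y)=2$. Define $L_y$ by the same formula and put $M'=M+\Z_2y$. Consider the sequence of vertices
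\[
(L,q),\quad(M,2q),\quad(L_y,q),\quad(M',2q),\quad(M_y,q).
\]
The pairs $(L,M)$, $(L_y,M)$, $(L_y,M')$ and $(M_y,M')$ satisfy (E1). They satisfy (E2), since $L$ and $M_y$ are split and $(\gamma-1)L_y^*=(\gamma-1)(L^*+\Z_2y)\subset M$. All labels have dimension at most $3$, except $L/2M$, which is nondegenerate of dimension $4$ and hence small.

At each of the three interior vertices one label has index two in the other. The larger labels are $L/2M$, $M'/L_y$ and $M_y/2M'$. The first has trivial radical. The other two have dimension $3$ and a nonzero polar form. So the first condition of \eqref{exc} fails each time. Hence $L\approx M_y$, and the previous case applies.
\end{proof}

\begin{lemma}\label{contain}
Let $G$ be pro-$2$. Let $M$ be split and maximal, and let $Q$ be a $G$-stable even lattice for the same form. Then $M$ is equivalent to a split maximal lattice containing $Q$.
\end{lemma}
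\begin{proof}
If $Q\not\subset M$, choose $y\in Q$ whose class in $Q/(Q\cap M)$ has order two and is fixed by $G$. By maximality $y\notin M^*$. Lemma~\ref{kneser} gives $M\approx M_y$, and Lemma~\ref{nested} gives $M_y\approx M_1:=M_y+\Z_2y$. The lattice $M_1$ has the same determinant as $M$, so it is maximal. It contains $Q\cap M$ and $y$. We conclude by induction on $[Q:Q\cap M]$.
\end{proof}

\subsection{Change of scale}

\begin{proposition}\label{connected}
If $G$ is pro-$2$, any two split vertices are equivalent.
\end{proposition}
\begin{proof}
If the two forms differ by a power of $4$, this follows from Lemmas~\ref{max} and~\ref{contain}. So let the vertices be $(L,q)$ and $(L',2q)$. By the same lemmas we may assume that both are maximal and that $L\subset L'$. For $y\in L'$ the lattice $L+\Z_2\,2y$ is even, so $2L'\subset L$.

Let $a=\dim L/2L'$ and $b=\dim L'/L$, so that $a+b=r$. Let $n\le2$ be the rank of the pairing $2(x,y)\bmod2$ between these two spaces. Passing to $(L',\half L,2q)$ interchanges $a$ and $b$, so we may assume $a\ge b$. If $n=0$, both spaces are anisotropic by maximality. Then $a,b\le2$, and $(L,L')$ is an edge.

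If $b=n\ge1$, choose $y\in L'$ with nonzero $G$-fixed class in $L'/L$. Then $y\notin L^*$, and Lemma~\ref{kneser} allows us to replace $L$ by $L_y\supset2L'$. This changes $(a,b,n)$ into $(a-1,b+1,n-1)$ and leaves $L'$ unchanged. There is a symmetric move if $a=n\ge1$. These moves give
\[
(a,1,1)\to(a-1,2,0),\qquad(2,2,2)\to(1,3,1)\to(2,2,0),\qquad(3,2,2)\to(2,3,1).
\]
In the first two cases we end with an edge. Up to symmetry, we are left with $(2,2,1)$, and with $(3,2,1)$ where $L$ is maximal.

Put $L_0=L\cap L'^*$ and $L_0'=L'\cap L^*$, with duals taken for $q$. They are $G$-stable of index two in $L$ and $L'$. Consider the sequence
\[
(L,q),\quad(L_0',2q),\quad(L_0,q),\quad(L',2q).
\]
The pairs $(L,L_0')$, $(L_0,L_0')$ and $(L_0,L')$ satisfy (E1). Condition (E2) holds for the outer pairs because $L$ and $L'$ are split. It holds for the middle pair because $L_0^*=L^*+L'$ and $G$ acts trivially on $L'/L_0'$. The labels at the two ends of the path have dimension at most $2$.

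At $L_0'$ the labels are $W_-=L_0/2L_0'$ and $W_+=L/2L_0'$, and $\dim W_+=a+1\le4$. Take $x\in L\setminus L_0$ and $y\in L'\setminus L_0'$. Then $x$ and $2y$ span a hyperbolic plane in $W_+$, so $W_+$ is small. Also $W_-=(2y)^\perp$ contains $\rad W_+$. If the pair were exceptional, we would have $a=3$, $r=5$ and $\dim R(W_+)=2$. Then $R(L/2L)$ would have dimension $3$. The quadratic form $q/2\bmod2$ on this space would have a nontrivial zero $z$, and $L+\Z_2\frac z2$ would be even. This contradicts the maximality of $L$. The same argument applies at $L_0$, where $b=2$ takes the place of $a$. So the path is admissible.
\end{proof}

\section{K3 surfaces related to Kummer surfaces}\label{final}

\subsection{Construction of rational maps}

\begin{proof}[Proof of Theorem~\ref{main}(1) and (2)]
Let $2^j$ be the multiplier. In case (1), $Y$ occupies the split vertex $(\phi^{-1}T_Y,2^jq)$. Propositions~\ref{connected} and~\ref{lift} give a tower from $X$ to a split surface occupying the same vertex. Lemma~\ref{torelli} identifies that surface with $Y$, and the composition realizes $\phi$. Reversing the path gives $\phi^{-1}$.

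In case (2), let $M$ be the even overlattice of $T_X$ which agrees with $T_X$ at $2$ and with $\phi^{-1}T_Y$ at all odd primes. Apply Lemma~\ref{jac} to $M$, and then apply (1).
\end{proof}

\subsection{Kummer sandwich theorems}
A complex algebraic K3 surface is a Kummer surface if and only if its transcendental lattice is $M(2)$ with $M$ primitive in $U^3$ \cite[Section 4]{Mo}.

\begin{proof}[Proof of Theorem~\ref{kummer}(1) and (2)]
The conditions are necessary, because $U^3(n)$ becomes isometric to $U^3$ once $n$ is inverted. Each of them implies $r\le5$. To prove sufficiency we first pass to a split surface $X'$ whose lattice $M$ embeds primitively into $U^3$.

In (1), let $M$ be a maximal even overlattice of $T_X$. Lemma~\ref{jac} gives $X\dashrightarrow X'$. In (2), Lemma~\ref{max} gives an equivalent vertex $M$ which is maximal at $2$. Proposition~\ref{lift} and Lemma~\ref{torelli} then give towers $X\dashrightarrow X'\dashrightarrow X$. At a prime where $M$ is maximal, it is primitive in any maximal lattice of $U^3\otimes\Q_p$ containing it, and such a lattice is isometric to $U^3\otimes\Z_p$. In case (2) the odd primes are covered by the hypothesis. So $M$ embeds primitively into $U^3$ by Lemma~\ref{embed}(1).

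In particular $M/2M$ is small. Hence $L=L'=M$ is an edge from $(M,q)$ to $(M,2q)$. Going along it and back is an admissible path. This gives maps $X'\dashrightarrow K\dashrightarrow X'$ of degree two over $k$ with $T_K=M(2)$. Composing with the maps above proves both statements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kummer}(3)]
We may assume that $Y=K$ is itself a split twisted Kummer surface. By Lemma~\ref{embed}, $T_K$ embeds primitively into $U^2\oplus E_8$, and $\NS_K$ contains $E_8$. So $K_{\bar k}$ contains an $E_8$-configuration of smooth rational curves. Each curve is $G$-stable, and two adjacent ones meet in a $k$-point. Hence all divisor classes are defined over $k$, and we can form the double cover branched along the sixteen exceptional curves. Thus $K=\Kum(\mathbf A)$ for an abelian surface $\mathbf A$ over $k$, and $G$ acts trivially on $\mathbf A[2]$ and on $\NS_{\mathbf A}$. It also acts trivially on $\half T_K/T_K\subset D(T_K)$, so $G$ is pro-$2$.

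View the isogeny as a map $\psi\colon T_X\otimes\Q\to T_{\mathbf A}\otimes\Q$ with multiplier $n$, and put $H=H^2(\mathbf A_\C,\Z(1))$. For odd $p$, the space $H\otimes\Q_p$ with the form $q/n$ is split. So $S_p=\psi(T_X\otimes\Z_p)$ lies in a lattice $H_p'$ which is unimodular for $q/n$. We take $H_p'=H\otimes\Z_p$ for almost all $p$. Since $G$ fixes $\NS_{\mathbf A}$ and $X$ is split,
\[
(\gamma-1)H_p'\subset(\gamma-1)S_p^*\subset S_p\subset H_p'.
\]
So $H_p'$ is $G$-stable.

Up to a Tate twist, $H\otimes\Z_p$ is the exterior square of the Tate module. The map $\operatorname{GL}_4\times\mathbb G_m\to\operatorname{GSO}_6$ is surjective on $\Q_p$-points. Hence $H_p'$ is homothetic to the exterior square of a lattice in the rational Tate module. This lattice is unique up to homothety by the Cartan decomposition, so it is stable under the compact group $G$. We obtain an isogeny $u\colon\mathbf A'\to\mathbf A$ of odd degree over $k$, and $c\in\Q^\times$, such that $u_*H^2(\mathbf A'_\C,\Z_p(1))=cH_p'$ for all odd $p$.

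The surface $\Kum(\mathbf A')$ is split. The isogeny $c\,u_*^{-1}\psi$ maps $T_X[\half]$ into $T_{\mathbf A'}[\half]$, and its multiplier is a unit at all odd primes. Theorem~\ref{main}(2) realizes it by a map $X\dashrightarrow\Kum(\mathbf A')$. We compose with the map induced by $u$.

It remains to prove the last assertions of the theorem. Let $L=T_Y\otimes\Z_2$ be split with $(\gamma-1)L\subset4L$ for all $\gamma$. Applying the first part of Lemma~\ref{kneser} successively to a basis of $\half L$ shows that $L_1=L\cap2L^*$ is split. Choose a Jordan decomposition of $L$ and write its $2$-modular component as $P(2)$, with $P$ unimodular and possibly odd. Let $v$ be a characteristic vector of $P$, and put $y=v/4$. Then
\[
(z,y)\equiv q(z)/2\pmod{\Z_2}\qquad(z\in L_1).
\]
We have $(\gamma-1)y\in L$ and $((\gamma-1)y,L)\subset(v,L)\subset2\Z_2$, so $(\gamma-1)y\in L_1$. By Lemma~\ref{kneser}, $(L_1)_y$ is split, and $q/2$ is integral on it.

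Let $M\supset(L_1)_y$ be maximal for $q/2$. Then $(M,q)$ is a split vertex. As in the previous proof, $(M,q/2)$ embeds primitively into $U^3$. By Propositions~\ref{connected} and~\ref{lift} and Lemma~\ref{torelli}, this vertex is occupied by a split twisted Kummer surface with a tower to $Y$. Finally, every even lattice of rank at most $3$ embeds primitively into $U^3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{faltings}]
A dominant map gives an isomorphism of representations. For the converse, let $\mathcal H$ be the space of Hodge morphisms $T_X\otimes\Q\to T_Y\otimes\Q$. K3 surfaces have abelian motives and satisfy the Mumford--Tate conjecture \cite{An}. So the elements of $\mathcal H$ are absolute Hodge classes \cite{De}, and $G$ acts on $\mathcal H$ compatibly with all $\ell$-adic realizations. The Mumford--Tate conjecture passes to direct sums of abelian motives \cite{Co}. Hence $\mathcal H^G\otimes\Q_\ell$ is the space of $G$-homomorphisms. So there is a nonzero $\phi\in\mathcal H^G$, and it is bijective by irreducibility.

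The endomorphism $\phi\phi^t$ lies in the maximal totally real subfield of the endomorphism field of $T_Y\otimes\Q$ \cite{Za}. If the endomorphism field is totally real, $T_Y\otimes\Q$ has dimension at least three over it \cite{vG}. Since $\rk T_Y\le5$ and quartic CM fields are excluded, the real subfield is $\Q$. So $\phi$ is an isogeny, and Theorem~\ref{kummer}(3) applies.
\end{proof}

\subsection{Twisted Legendre pencils}\label{legendre}
Let $d\in k^\times$, and let $a_1,\dots,a_s\in k\setminus\{0,1\}$ be distinct, with $s\in\{2,3\}$. Consider the elliptic K3 surface
\[
\mathcal X\colon\quad y^2=d\,x(x-1)(x-t)\prod_{i=1}^s(t-a_i).
\]
Its singular fibres are $I_2^*+2I_2+2I_0^*$ for $s=2$ and $3I_2+3I_0^*$ for $s=3$. Assume that $\mathcal X$ has the generic rank $20-s$. Then $T_{\mathcal X}\cong\langle2\rangle^2\oplus\langle-2\rangle^s$; see \cite{HS} and \cite[Section 3]{BCMS}.

\begin{corollary}
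There are a twisted Kummer surface $K$ and towers $K\dashrightarrow\mathcal X\dashrightarrow K$ over $k$. Every isogeny from $\mathcal X$ to a split K3 surface which is a similitude of the lattices over $\Z[\half]$ is realized by a tower, and so is its inverse.
\end{corollary}
\begin{proof}
The reducible fibres lie over rational points and the $2$-torsion sections are rational. So all fibre components are $G$-stable, and $\mathcal X$ is split. Since $\half T_{\mathcal X}/T_{\mathcal X}=D(T_{\mathcal X})$, the action on $\Br(\mathcal X_{\bar k})[2]$ is trivial. Over $\Z[\half]$ we have $\langle2\rangle\oplus\langle-2\rangle\cong U$. Apply Theorems~\ref{kummer}(2) and~\ref{main}(1).
\end{proof}

\begin{remark}
The main theorem of \cite{BCMS} concerns $s=2$, $d=1$ and the values $\big((1+\lambda_i)/(1-\lambda_i)\big)^2$, $i=2,3$, of the two parameters. Its elliptic curves $\mathcal E_1,\mathcal E_2$ are defined over $\Q(\sqrt{\lambda_2\lambda_3})$. Over that field, and for non-isogenous $\mathcal E_1,\mathcal E_2$, the three surfaces are split, and the correspondences of \cite{BCMS} are similitudes over $\Z[\half]$. By Theorem~\ref{main} each of them is realized by a tower, in either direction. Moreover, each of the three surfaces may serve as $Y$ in Theorem~\ref{kummer}(3). So, apart from quartic complex multiplication, it is dominated by every split K3 surface with the same transcendental Galois representation.
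\end{remark}

\subsection{Necessity of the hypotheses}
The following three examples complete the proof of Theorem~\ref{main}.

\subsubsection{Rank 16}
Let $k=\C$, $T_X=U^2\oplus A_2$ and $T_Y=T_X(2)$, with the same general period. Suppose that $X$ has a Nikulin involution. Since $T_X$ is unimodular at $2$, its embedding into $U^3\oplus E_8(2)$ induces an isometry $T_X/2T_X\to\bar U^3$. The Arf invariants differ, so this is impossible. Thus no tower leads from $X$ to $Y$.

\subsubsection{The Brauer group}
Take non-isogenous elliptic curves $\mathcal E_1,\mathcal E_2$ over $\Q$ without complex multiplication, such that $G$ acts trivially on $\mathcal E_1[2]$ and through $S_3$ on $\mathcal E_2[2]$. Let $\mathcal E_1\to\mathcal E_1'$ be an isogeny of degree two. Let $X$ and $Y$ be the Inose surfaces of $\mathcal E_1\times\mathcal E_2$ and $\mathcal E_1'\times\mathcal E_2$. They are elliptic surfaces over $\Q$ with fibres $II^*$ at $0$ and $\infty$ \cite{KK}, hence split. Their transcendental lattices are identified with those of the two products by the Shioda--Inose correspondence, on which $G$ acts by a sign. After quadratic twists, these identifications are equivariant. We get an isogeny $\phi$ of multiplier $2$, and $\phi^{-1}T_Y$ contains $M=T_X\cong U^2$ with index $4$.

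The $G$-stable subspaces of $M/2M=\mathcal E_1[2]\otimes\mathcal E_2[2]$ are zero, the whole space, and three totally singular planes. Choose $\tau$ in a pro-$3$ subgroup of $G$ acting nontrivially on $\mathcal E_2[2]$. Let $X_0\dashrightarrow X_1\dashrightarrow X_2$ be maps of degree two over $\Q$, where $X_0$ occupies $M$ and $\tau$ is trivial on $\NS_{X_0}$. We claim that $X_1$ occupies $M(2)$ and that $X_2$ has the same properties as $X_0$. By induction, no tower then realizes $\phi$.

Since $D(M)=0$, formula \eqref{quot} gives $T_{X_1}=M(2)$ and $\gl(T_{X_1},N)=D(T_{X_1})$. The argument for \eqref{action} shows that $(\tau-1)D(N)$ is the image of this glue, of dimension $4$. So $\tau$ acts on the $N_i$ as a product of two $3$-cycles. The lattice $C$ attached to $\tau$ is therefore $A_2(2)^2$, and $\gl(T_{X_1},C)=D(T_{X_1})$.

Let $E$ belong to the second map, and let $W=\gl(T_{X_1},E)$, a $G$-stable subspace. If $W=0$, then $T_{X_1}/2T_{X_1}$ injects into $\bar U^3$ as a totally singular subspace of dimension $4$, which is absurd. So $W\neq0$. As $\tau$ fixes no nonzero vector of $W$, this space embeds into $(\tau-1)D(E)$, which is nondegenerate of dimension $\rk(E\cap C)\in\{2,4\}$. No stable plane is nondegenerate, so $C\subset E$. Hence $W=D(T_{X_1})$, and $X_2$ occupies $M$. Also $\tau$ is trivial on $\NS_{X_1}\cap E^\perp$, so it is trivial on $\NS_{X_2}$ by the proof of Lemma~\ref{inv}.

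\subsubsection{The Picard group}
Put $g_i(x)=x^4+c_ix^2+1$ with rational $c_i>2$. The Jacobians $\mathcal E_1,\mathcal E_2$ of $y^2=g_1(x)$ and $y^2=-g_2(x)$ have rational $2$-torsion. Choose the $c_i$ so that they are not isogenous over $\bar\Q$. Then $X=\Kum(\mathcal E_1\times\mathcal E_2)$ is split, and $G$ acts trivially on $\Br(X_{\bar\Q})[2]$. Let $Y$ be the resolution of the double cover $y^2=-g_1(x_1)g_2(x_2)$ of $\mathbb P^1\times\mathbb P^1$. The $2$-coverings of the $\mathcal E_i$ induce a map $Y\dashrightarrow X$ of degree $16$ over $\Q$. The inverse of its push-forward is a similitude over $\Z[\half]$. But $X(\mathbb R)\ne\emptyset$ and $Y(\mathbb R)=\emptyset$, so by the Lang--Nishimura lemma there is no rational map $X\dashrightarrow Y$ over $\Q$.

\begin{thebibliography}{99}
\small
\bibitem{AOP} S. Ahlgren, K. Ono, D. Penniston, \emph{Zeta functions of an infinite family of K3 surfaces}, Amer. J. Math. 124 (2002), 353--368.
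\bibitem{An} Y. Andr\'e, \emph{On the Shafarevich and Tate conjectures for hyperk\"ahler varieties}, Math. Ann. 305 (1996), 205--248.
\bibitem{BCMS} N. Braeger, A. Clingher, A. Malmendier, S. Spatig, \emph{Isogenies of certain K3 surfaces of rank 18}, arXiv:2109.03189.
\bibitem{BMS} N. Braeger, A. Malmendier, Y. Sung, \emph{Kummer sandwiches and Greene--Plesser construction}, J. Geom. Phys. 154 (2020), 103718.
\bibitem{Bu} N. Buskin, \emph{Every rational Hodge isometry between two K3 surfaces is algebraic}, J. Reine Angew. Math. 755 (2019), 127--150.
\bibitem{Co} J. Commelin, \emph{The Mumford--Tate conjecture for products of abelian varieties}, Algebr. Geom. 6 (2019), 650--677.
\bibitem{De} P. Deligne, J. S. Milne, A. Ogus, K. Shih, \emph{Hodge cycles, motives, and Shimura varieties}, Lecture Notes in Math. 900, Springer, 1982.
\bibitem{vG} B. van Geemen, \emph{Real multiplication on K3 surfaces and Kuga--Satake varieties}, Michigan Math. J. 56 (2008), 375--399.
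\bibitem{vGS} B. van Geemen, A. Sarti, \emph{Nikulin involutions on K3 surfaces}, Math. Z. 255 (2007), 731--753.
\bibitem{vGT} B. van Geemen, J. Top, \emph{An isogeny of K3 surfaces}, Bull. London Math. Soc. 38 (2006), 209--223.
\bibitem{HS} W. L. Hoyt, C. F. Schwartz, \emph{Yoshida surfaces with Picard number $\rho\ge17$}, CRM Proc. Lecture Notes 30 (2001), 71--78.
\bibitem{In} H. Inose, \emph{Defining equations of singular K3 surfaces and a notion of isogeny}, Proc. Internat. Symp. on Algebraic Geometry, Kinokuniya, 1978, 495--502.
\bibitem{Kn} M. Kneser, \emph{Klassenzahlen definiter quadratischer Formen}, Arch. Math. 8 (1957), 241--250.
\bibitem{KK} A. Kumar, M. Kuwata, \emph{Inose's construction and elliptic K3 surfaces with Mordell--Weil rank 15 revisited}, arXiv:1604.00738.
\bibitem{Lo} A. Logan, \emph{Rings of Hilbert modular forms, computations on Hilbert modular surfaces, and the Oda--Hamahata conjecture}, arXiv:2411.08269.
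\bibitem{Ma1} S. Ma, \emph{On the 0-dimensional cusps of the K\"ahler moduli of a K3 surface}, Math. Ann. 348 (2010), 57--80.
\bibitem{Ma2} S. Ma, \emph{On K3 surfaces which dominate Kummer surfaces}, arXiv:0905.4107.
\bibitem{Mo} D. R. Morrison, \emph{On K3 surfaces with large Picard number}, Invent. Math. 75 (1984), 105--121.
\bibitem{Ni1} V. V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980), 103--167.
\bibitem{Ni2} V. V. Nikulin, \emph{On rational maps between K3 surfaces}, Constantin Carath\'eodory: an international tribute, World Scientific, 1991, 964--995.
\bibitem{OM} O. T. O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.
\bibitem{OAI} OpenAI, \emph{The rational Hodge conjecture for products of K3 surfaces}, preprint, October 2026, github.com/openai/math.
\bibitem{Sch} M. Sch\"utt, \emph{Sandwich theorems for Shioda--Inose structures}, arXiv:1109.5988.
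\bibitem{Sh} T. Shioda, \emph{Kummer sandwich theorem of certain elliptic K3 surfaces}, Proc. Japan Acad. Ser. A 82 (2006), 137--140.
\bibitem{Za} Yu. G. Zarhin, \emph{Hodge groups of K3 surfaces}, J. Reine Angew. Math. 341 (1983), 193--220.
\end{thebibliography}
\end{document}
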